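\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Alexander polynomial of sextics by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oka's theorem which determines the Alexander
polynomial of a reduced sextic with simple singularities, and of its
counterpart for sextics of torus type with arbitrary singularities.
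The main step is to write the sextic as a quadratic form in the two
equations of a complete intersection and to observe that the discriminant
vanishes on that complete intersection. No classification of sextics is
used, and Tokunaga's criterion is not assumed.
\end{abstract}
\maketitle

\section{Introduction}
A reduced plane sextic $C=\{f=0\}$ is {\em of torus type} if $f=g^3+h^2$
for a quadratic form $g$ and a cubic form $h$. It is {\em of linear torus
type} if $g$ can be taken to be the square of a linear form.
The Alexander polynomial of $C$ is governed by finite schemes $Z_k$
supported at the singular points. Their lengths $\rho(k)$ are sums of local
invariants. The global problem is to count the conditions which $Z_4$
imposes on lines and $Z_5$ imposes on conics.

Oka's main theorem \cite[Theorem 8]{Oka} solves this problem for sextics
with simple singularities. The count is as large as possible, except
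for lines when $C$ is of linear torus type with $\rho(4)=3$, and for conics
when $C$ is of torus type with $\rho(5)=6$. He also treats sextics of torus
type with non-simple singularities \cite[Theorem 16]{Oka}, and concludes
that the Alexander polynomial of an irreducible sextic of either kind is
\[
 (t^2-t+1)^j,\qquad 0\le j\le 3 .
\]
His proof computes with conics case by case, and argues separately when a
line or conic is a component of $C$. It relies on Tokunaga's criterion for
torus type \cite{Tokunaga}, on the classification in
\cite{Pho,Oka-Pho,Reduced}, and on a list of the adjunction ideals of the
non-simple singularities which occur.

The aim of this paper is to prove these three results directly
(Theorems \ref{main}, \ref{non-simple} and \ref{irreducible}).
The key is Lemma \ref{discriminant}: if $Z_5$ contains a complete
intersection $g=h=0$, then
\[
 f=a\,g^2+b\,gh+c\,h^2\quad\text{with}\quad b^2-4ac\in\ideal{g,h}.
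\]
For a line and a quartic, this forces a multiple factor of $f$. For a conic
and a cubic, completing the square gives a torus expression. The argument
is the same whether the conic is smooth, reducible, non-reduced or has
components in common with $C$. Non-simple singularities are handled by a
change of variables in an integral.

The criterion for torus type which we obtain on the way
(Proposition \ref{criterion}) is a version of those of Degtyarev
\cite{Degtyarev} and Tokunaga \cite{Tokunaga}. For six cusps it goes back to
Zariski \cite{Zariski} and Segre (see \cite{FL}), and expanding $f$ along the
cusps by Noether's theorem is a classical device. What we add is the
discriminant condition, which makes this device work for all simple
singularities at once. The list of four polynomials holds for every
irreducible sextic by \cite{Degtyarev}. Our proof of it combines the ideas of
Zariski's theorem on prime powers \cite{Zariski2} and of Libgober's
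divisibility at infinity \cite{LibgoberDuke}. For later approaches to torus
type, through $K3$ surfaces and their lattices, see
\cite{DegtyarevOka,Shimada}. We neither use nor reprove the classification
of the configurations of singularities on sextics.

\section{Alexander polynomial and adjunction ideals}
Throughout, $C=\{f=0\}\subset\bfP^2$ is a reduced complex sextic. We write
$\cO_P$ for the ring of holomorphic germs at $P$, and we denote a form and
its dehomogenizations by the same letter. For coprime forms $g,h$, let
$V(g,h)$ be the scheme $g=h=0$. Its length is $\deg g\cdot\deg h$.
{\em Noether's theorem} says that a form lies in the homogeneous ideal
$\ideal{g,h}$ as soon as it lies in $\ideal{g,h}\cO_P$ for every
$P\in V(g,h)$.

Let $\pi$ be an embedded resolution of $(C,P)$ with exceptional curves
$E_i$. Let $m_i$ and $k_i$ be the orders along $E_i$ of $\pi^*f$ and of the
Jacobian of $\pi$. For $1\le k\le5$ put
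\[
 \cJ_{P,k}=\{\phi\in\cO_P\,;\ \ord_{E_i}\pi^*\phi\ge[km_i/6]-k_i
 \text{ for all } i\},
\]
where $[\,\cdot\,]$ is the integer part. Let $\rho(P,k)$ be the colength of
$\cJ_{P,k}$. These ideals define a finite scheme $Z_k$ of length
$\rho(k)=\sum_P\rho(P,k)$, and we have the restriction maps
\[
 \sigma_k:H^0(\bfP^2,\cO(k-3))\to\bigoplus_P\cO_P/\cJ_{P,k}.
\]

Choose a generic line at infinity. Let $\tilde X\to\bfC^2-C$ be the infinite
cyclic covering defined by sending every meridian to a fixed generator $t$
of $\bfZ$. The {\em Alexander polynomial} $\Delta(t)$ is the characteristic
polynomial of $t$ on $H_1(\tilde X,\bfQ)$. If $C$ has $N$ irreducible
components and $\zeta=\exp(2\pi i/6)$, then by
\cite{LibgoberArcata,Esnault,LV,Artal}
\begin{equation}\label{formula}
 \Delta(t)=(t-1)^{N-1}\prod_{k=1}^5
 \bigl((t-\zeta^k)(t-\zeta^{-k})\bigr)^{d_k},\qquad
 d_k=\dim\Coker\sigma_k .
\end{equation}

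\subsection{Three standard facts}
The ideal $\cJ_{P,k}$ is the stalk of the multiplier ideal
$\cJ(\frac k6C)$. We use the following general properties; see
\cite[\S\S 9.3, 9.5]{Lazarsfeld} and \cite{DEL}.

\smallskip\noindent
(M1) A germ $\phi$ lies in $\cJ_{P,k}$ if and only if
$|\phi|^2|f|^{-k/3}$ is integrable near $P$.

\smallskip\noindent
(M2) If the reduced germ $f(u,v)$ is weighted homogeneous of degree $1$ for
positive weights $(\alpha,\beta)$, then $\cJ_{P,k}$ is generated by the
monomials $u^iv^j$ with $(i+1)\alpha+(j+1)\beta>k/6$.

\smallskip\noindent
(M3) (Restriction.) If $D$ is an effective $\bfQ$-divisor on a smooth
variety and $Y$ is a smooth subvariety not contained in its support, then
$\cJ(D|_Y)\subset\cJ(D)\,\cO_Y$.

\begin{Lemma}\label{inner}
If $f=g^3+h^2$, then $V(g,h)\subset Z_5$. If $f=\ell^6+h^2$ with $\ell$
linear, then $V(\ell,h)\subset Z_4$.
\end{Lemma}
\begin{proof}
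Both pairs are coprime because $f$ is reduced. Let $U$ be an affine chart,
and consider the divisor $D=\{u^3+v^2=0\}$ on $U\times\bfC^2$, where $(u,v)$
are the coordinates of the second factor. By (M2) and Fubini's theorem,
$\cJ(\frac56D)=\ideal{u,v}$. Apply (M3) to the graph $u=g$, $v=h$. For the
second assertion use $u^6+v^2$ and the coefficient $\frac46$.
\end{proof}

\section{Sextics with simple singularities}
\subsection{Local data}
At a simple singularity we choose coordinates $(u,v)$ in which $f$ has the
normal form below. The table also gives its weights and its
$\delta$-invariant. In the last column, $r=\rho(P,5)$.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c}
 & f & (\alpha,\beta) & \delta & \rho(P,4) & \rho(P,5) & (a,b,c)\\ \hline
A_n & v^2+u^{n+1} & (\frac1{n+1},\frac12) & [\frac{n+1}2] & [\frac{n+1}6]
    & [\frac{n+1}3] & (u^{n+1-2r},0,1)\\
D_n & uv^2+u^{n-1} & (\frac1{n-1},\frac{n-2}{2n-2}) & [\frac{n+2}2]
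    & [\frac{n+2}6] & [\frac n3] & (u^{n-1-2r},0,u)\\
E_6 & v^3+u^4  & (\frac14,\frac13) & 3 & 1 & 2 & (1,0,v)\\
E_7 & v^3+u^3v & (\frac29,\frac13) & 4 & 1 & 2 & (0,u,v)\\
E_8 & v^3+u^5  & (\frac15,\frac13) & 4 & 1 & 2 & (u,0,v)
\end{array}
\]
}
In every row $\alpha+2\beta>5/6$. So for $k=4,5$, (M2) gives
\[
 \cJ_{P,k}=\ideal{u^{\rho(P,k)},v},\qquad
 \rho(P,k)=\bigl[(k/6-\beta)/\alpha\bigr],
\]
which accounts for the two $\rho$-columns. The last column shows that at
every $P\in Z_5$,
\begin{equation}\label{local}
 f=a\,(u^r)^2+b\,u^rv+c\,v^2,\qquad b^2-4ac\in\ideal{u^r,v}=\cJ_{P,5}.
\end{equation}

\subsection{The discriminant}
In this subsection all singularities of $C$ are simple. A form of negative
degree is understood to be zero.

\begin{Lemma}\label{discriminant}
Let $g,h$ be coprime forms of positive degrees with $V(g,h)\subset Z_5$.
Then there are forms $a,b,c$ of the appropriate degrees such that
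\[
 f=a\,g^2+b\,gh+c\,h^2,\qquad b^2-4ac\in\ideal{g,h}.
\]
\end{Lemma}
\begin{proof}
Let $P\in V(g,h)$ and $I_P=\ideal{g,h}\cO_P$. Since $\cJ_{P,5}\subset I_P$,
we can substitute $\cO_P$-linear combinations of $g,h$ for $u^r,v$ in
\eqref{local}. A linear substitution multiplies the discriminant by the
square of its determinant. Hence
\begin{equation}\label{local2}
 f=a_P\,g^2+b_P\,gh+c_P\,h^2,\qquad b_P^2-4a_Pc_P\in I_P
\end{equation}
for some $a_P,b_P,c_P\in\cO_P$.

By Noether's theorem, $f=pg+qh$ for some forms $p,q$. As $g,h$ are coprime
in $\cO_P$, comparison with \eqref{local2} gives $p\equiv a_Pg$ modulo $h$
and $q\equiv c_Ph$ modulo $g$. Thus Noether's theorem applies to $p$ and
$q$ as well, and $f=ag^2+bgh+ch^2$ for some forms $a,b,c$. Subtracting
\eqref{local2} and using coprimality again, we get
\[
 a-a_P=\xi h,\qquad c-c_P=\eta g,\qquad b-b_P=-\xi g-\eta h
\]
with $\xi,\eta\in\cO_P$. So $b^2-4ac\in I_P$ for every $P$, and Noether's
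theorem finishes the proof.
\end{proof}

\begin{Corollary}\label{no-four}
Every line meets $Z_5$ in a scheme of length at most $3$.
\end{Corollary}
\begin{proof}
Otherwise $V(\ell,h)\subset Z_5$ for coprime forms with $\deg\ell=1$ and
$\deg h\ge4$. Write $f=a\ell^2+b\ell h+ch^2$ as in Lemma
\ref{discriminant}. For degree reasons $c=0$ and $\deg b\le1$. Then
$b^2\in\ideal{\ell,h}$ forces $\ell\mid b$. Hence $\ell^2\mid f$, a
contradiction.
\end{proof}

The next lemma is the usual residual argument.

\begin{Lemma}\label{coprime}
Let $W\subset\bfP^2$ be a scheme of length $e+3$, with $e=2$ or $3$, which
meets every line in length at most $3$. If $W$ lies on a conic $g=0$ and on
a curve $h=0$ of degree $e$ with $g\nmid h$, then $g$ and $h$ are coprime.
\end{Lemma}
\begin{proof}
Otherwise $g=\ell g'$ and $h=\ell h'$, where $\ell,g'$ are linear and
$g'\nmid h'$. The ideal sheaf $(\cI_W:\ell)$ contains $g'$ and $h'$, so its
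colength is at most $e-1$. The exact sequence
\[
 0\to\cO/(\cI_W:\ell)\xrightarrow{\ \ell\ }\cO_W\to
 \cO_{W\cap\{\ell=0\}}\to0
\]
then bounds the length of $W$ by $(e-1)+3$, a contradiction.
\end{proof}

\begin{Proposition}\label{criterion}
Assume that a nonzero quadratic form $g$ vanishes on a subscheme
$W\subset Z_5$ of length $6$. Then, after $g$ is multiplied by a nonzero
constant, $f=g^3+h^2$ and $W=V(g,h)$ for some cubic form $h$.
\end{Proposition}
\begin{proof}
The cubic forms vanishing on $W$ make up a space of dimension at least $4$,
so one of them, $h$, is not a multiple of $g$. By Corollary \ref{no-four}
and Lemma \ref{coprime}, $g$ and $h$ are coprime. Comparing lengths, we get
$W=V(g,h)$. In Lemma \ref{discriminant} the forms $a,b,c$ now have degrees
$2,1,0$. Therefore
\[
 b^2-4ac=\lambda g,\qquad\lambda\in\bfC .
\]
Suppose that $c=0$. If $b=0$ then $g^2\mid f$. If $b\ne0$ then
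$g=b^2/\lambda$, and $b^2\mid f$. As $f$ is reduced, we conclude that
$c\ne0$. Now complete the square:
\[
 4cf=(2ch+bg)^2-\lambda g^3 .
\]
Here $\lambda\ne0$, again because $f$ is reduced. It remains to replace $h$
by $2ch+bg$ and to rescale $g$ and $h$.
\end{proof}

\subsection{Lines containing $Z_4$}
In this subsection the singularities are arbitrary.

\begin{Lemma}\label{contact}
Let $f=f_0(x)+f_1(x)y+\cdots$ be a reduced germ at $P=(0,0)$ such that
$\cJ_{P,4}=\ideal{x^r,y}$ with $r\ge1$. Then $\ord f_0\ge2r$, and the
inequality is strict if $f$ has multiplicity at least $3$. If $f_0=0$, then
$\ord f_1\ge2r$.
\end{Lemma}
\begin{proof}
A germ of multiplicity $2$ is of type $A_n$, and $n+1\ge6r$ by the table.
The normal form shows that $f\in\cJ_{P,4}^2$, so $\ord f_0\ge2r$. If
$f_0=0$, then $\ord f_1$ is the intersection number of the two branches,
namely $(n+1)/2\ge3r$.

For multiplicity at least $3$ we use induction on $r$, the case $r=1$ being
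clear. Let $r\ge2$ and put $f^*(x,y)=f(x,xy)/x^3$. The substitution
$y\mapsto xy$ gives
\[
 \int_{|x|<\varepsilon,\ |y|<\varepsilon|x|}\frac{|\phi|^2}{|f|^{4/3}}
 =\int_{|x|<\varepsilon,\ |y|<\varepsilon}
 \frac{|\phi(x,xy)/x|^2}{|f^*|^{4/3}} .
\]
For small $\varepsilon$, the left side is finite for $\phi=y$ and
$\phi=x^r$ by (M1). It is infinite for $\phi=x^{r-1}$: this germ is not in
$\cJ_{P,4}$, and on the region $|y|\ge\varepsilon|x|$ it is dominated by
$y/\varepsilon$, which is. The only possible multiple factor of $f^*$ is
$x$, and finiteness for $\phi=y$ excludes $x^2\mid f^*$. So $f^*$ is
reduced, and its ideal $\cJ_{P,4}$ is $\ideal{x^{r-1},y}$. Since
$f_0=x^3f_0^*$ and $f_1=x^2f_1^*$, the assertions for $f$ follow from those
for $f^*$.
\end{proof}

\begin{Corollary}\label{line}
If $\rho(4)\ge3$ and $\sigma_4$ is not injective, then $\rho(4)=3$ and every
point of $Z_4$ is a double point of $C$.
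\end{Corollary}
\begin{proof}
Let $0\ne\ell\in\Ker\sigma_4$. Lemma \ref{contact} applies at each
$P\in Z_4$ with $y=\ell$ and $r=\rho(P,4)$. If $\ell\mid f$, the line
$\ell=0$ meets the quintic $f/\ell=0$ with total multiplicity at least
$2\rho(4)\ge6$. This is impossible since $\ell^2\nmid f$. So
$\ell\nmid f$, and B\'ezout's theorem gives $6\ge2\rho(4)$, with strict
inequality if some point of $Z_4$ has multiplicity at least $3$.
\end{proof}

\subsection{The main theorem}
\begin{Theorem}[{Oka \cite[Theorem 8]{Oka}}]\label{main}
Let $C$ be a reduced sextic all of whose singularities are simple.

\noindent
{\rm (A)} We have $\rho(4)\le4$. If $\rho(4)=3$ and $C$ is of linear torus
type, then $\dim\Coker\sigma_4=1$. In all other cases $\sigma_4$ is
surjective for $\rho(4)\le3$ and injective for $\rho(4)\ge3$.

\noindent
{\rm (B)} If $\rho(5)=6$ and $C$ is of torus type, then
$\dim\Coker\sigma_5=1$. In all other cases $\sigma_5$ is surjective for
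$\rho(5)\le6$ and injective for $\rho(5)\ge6$.
\end{Theorem}

\begin{proof}[Proof of {\rm (A)}]
A scheme of length at most $2$ imposes independent conditions on lines.
So let $\rho(4)\ge3$, and suppose that $0\ne\ell\in\Ker\sigma_4$. By
Corollary \ref{line}, $\rho(4)=3$ and each $P\in Z_4$ is of type $A_n$. For
such a point the table gives $\rho(P,5)\ge2\rho(P,4)$. Hence the ideals
$\ideal{u^{2\rho(P,4)},v}$ define a subscheme of $Z_5$ of length $6$, and
they contain $\ell^2$. By Proposition \ref{criterion} with $g=\ell^2$, the
curve $C$ is of linear torus type. Thus outside the exceptional case
$\sigma_4$ is injective for $\rho(4)\ge3$, and so bijective for $\rho(4)=3$.

If $f=\ell^6+h^2$ and $\rho(4)=3$, then $Z_4=V(\ell,h)$ by Lemma
\ref{inner}. Hence $\Ker\sigma_4=\bfC\ell$ and $\dim\Coker\sigma_4=1$.

Finally, the table and the genus formula give
$3\rho(4)\le\sum_P\delta(C,P)\le9+N$, where $N\le6$ is the number of
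components. So $\rho(4)\le4$ unless $C$ consists of six lines. In that case
$\rho(4)$ is the number of triple points. Each line carries at most two of
them, so $\rho(4)\le6\cdot2/3=4$.
\end{proof}

\begin{proof}[Proof of {\rm (B)}]
Let $\rho(5)\le5$. As $Z_5$ is curvilinear, only finitely many lines meet it
in length $2$ or more. By Corollary \ref{no-four}, adding general points one
at a time enlarges $Z_5$ to a scheme $W$ of length $5$ which meets every line
in length at most $3$. Two independent conics containing $W$ would be
coprime by Lemma \ref{coprime}, contrary to B\'ezout's theorem. So $W$
imposes independent conditions on conics, and so does $Z_5$.

Let $\rho(5)\ge6$, and suppose that $0\ne g\in\Ker\sigma_5$. Apply
Proposition \ref{criterion} to any subscheme $W\subset Z_5$ of length $6$.
We obtain $f=g^3+h^2$ and $W=V(g,h)$. At each $P\in Z_5$, \eqref{local}
gives $h^2=f-g^3\in\ideal{u^r,v}^2$. Putting $v=0$, we see that
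$h\in\ideal{u^r,v}$. Thus $Z_5=W$ and $\rho(5)=6$. So outside the
exceptional case $\sigma_5$ is injective for $\rho(5)\ge6$, and bijective
for $\rho(5)=6$.

If $f=g^3+h^2$ and $\rho(5)=6$, then $Z_5=V(g,h)$ by Lemma \ref{inner}.
Hence $\Ker\sigma_5=\bfC g$ and $\dim\Coker\sigma_5=1$.
\end{proof}

\section{Sextics with non-simple singularities}
A reduced germ is simple exactly when it is a double point, or a triple
point whose strict transform under one blowing-up has no triple point
\cite[II.8]{BHPV}. So at a non-simple point $P$, with maximal ideal $\fm$,
either $f\in\fm^4$, or $f\in\ideal{x^2,y}^3$ in suitable coordinates. In the
first case the first exceptional curve has $m_1\ge4$ and $k_1=1$, so the
elements of $\cJ_{P,5}$ have order at least $2$. In the second case the
exceptional curve with weights $(1,2)$ for $(x,y)$ has $m_2\ge6$ and
$k_2=2$, so they have weighted order at least $3$. In both cases $m_1\ge3$.
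Therefore
\begin{equation}\label{deep}
 \cJ_{P,4}\subset\fm,\qquad\cJ_{P,5}\subset\fm^2 .
\end{equation}
This is all that we need to know about such points. The next theorem is
\cite[Theorem 16]{Oka}, except that in (B) we do not assume torus type.

\begin{Theorem}\label{non-simple}
Let $C$ be a reduced sextic with a non-simple singular point $P$.

\noindent
{\rm (A)} If $C$ is of torus type, then $\sigma_5$ is injective.

\noindent
{\rm (B)} The map $\sigma_4$ is surjective for $\rho(4)\le3$ and injective
for $\rho(4)\ge3$.
\end{Theorem}
\begin{proof}
(A) Let $f=g^3+h^2$. By Lemma \ref{inner}, $\Ker\sigma_5\subset\bfC g$.
Suppose that $g\in\Ker\sigma_5$. Since $\deg g+3=\frac56\deg f$, the
measures $|g|^2|f|^{-5/3}dV$ on the three standard affine charts agree on
the overlaps, where $dV$ denotes Lebesgue measure. By (M1) and compactness,
they define a finite measure on $\bfP^2$.

By \eqref{deep}, $g\in\fm^2$. Then $h^2=f-g^3\in\fm^3$, so $h\in\fm^2$.
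Take $P=(0:0:1)$. In the chart $(1:y:z)$ this means that
\[
 g=g(y),\qquad h=p(y)z+q(y)
\]
for some polynomials $p,q$. If $p=0$, the density does not depend on $z$,
and the measure is infinite. If $p\ne0$, substitute $h=g^{3/2}s$ in the
integral over $z$, for each $y$ with $g(y)p(y)\ne0$. The powers of $g$
cancel, and we get
\[
 \int_{\bfC^2}\frac{|g|^2\,dV}{|g^3+h^2|^{5/3}}
 =\int_{\bfC}\frac{dV(s)}{|1+s^2|^{5/3}}\cdot
  \int_{\bfC}\frac{dV(y)}{|p(y)|^2}.
\]
The last integral diverges, at a zero of $p$ if there is one and at infinity
otherwise. This is a contradiction.

(B) Surjectivity for $\rho(4)\le2$ is clear. By \eqref{deep}, $P$ lies in
$Z_4$, and it is not a double point. So Corollary \ref{line} gives
injectivity for $\rho(4)\ge3$, and hence bijectivity for $\rho(4)=3$.
\end{proof}

\section{The Alexander polynomials}
The source of $\sigma_k$ is zero for $k\le2$ and consists of the constants
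for $k=3$, so these three maps have maximal rank. Theorems \ref{main} and
\ref{non-simple} therefore give the following.

\begin{Corollary}\label{exponents}
Let $C$ be a reduced sextic which has only simple singularities or is of
torus type. Then $\Delta(t)$ is given by \eqref{formula} with
\[
 d_k=\max\Bigl(0,\ \rho(k)-\tbinom{k-1}2\Bigr),
\]
with two exceptions, which occur only when all singularities are simple:
$d_4=1$ if $C$ is of linear torus type and $\rho(4)=3$, and $d_5=1$ if $C$
is of torus type and $\rho(5)=6$.
\end{Corollary}

For irreducible curves the exponents can be bounded without knowing which
configurations of singularities exist.

\begin{Theorem}[\cite{Degtyarev,Oka}]\label{irreducible}
The Alexander polynomial of an irreducible sextic is $(t^2-t+1)^j$ with
$0\le j\le3$.
\end{Theorem}
\begin{proof}
Take a generic pencil of parallel lines. By the Zariski--van Kampen theorem
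\cite{vanKampen}, $G=\pi_1(\bfC^2-C)$ is generated by a geometric basis of
meridians $x_1,\dots,x_6$ in a general member. The pencil contains a simple
tangent of $C$, so the basis can be chosen with $x_1=x_2$ in $G$. The product
$z=x_1\cdots x_6$ is central, because the braid monodromy at infinity is the
full twist.

As $C$ is irreducible, $G/G'\cong\bfZ$. Thus $M=G'/G''$ is
$H_1(\tilde X,\bfZ)$, and $t$ acts on it as conjugation by $x_1$. The classes
$e_i$ of $x_ix_1^{-1}$ generate $M$ over $\bfZ[t,t^{-1}]$, and $e_1=e_2=0$.
The class of $zx_1^{-6}$ is $w=\sum_it^{i-1}e_i$. Since $z$ is central,
$t^6=1$ on $M$ and $(t-1)w=0$. In particular, $M$ is a finitely generated
abelian group.

A central extension of a cyclic group is abelian, so
$M/(t-1)M=G'/[G,G']=0$. Thus $t-1$ is surjective on $M$, and hence
bijective. It follows that $\Delta(1)=\pm1$ and that $w=0$. The latter shows
that $e_3,e_4,e_5$ generate $M$.

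The irreducible factors $t-1$, $t+1$, $t^2+t+1$, $t^2-t+1$ of $t^6-1$ take
the values $0,2,3,1$ at $t=1$. So only the last one can divide $\Delta(t)$.
As $t$ has finite order, $M\otimes\bfQ$ is a vector space over
$\bfQ[t]/(t^2-t+1)$, and it is spanned by three elements.
\end{proof}

By Corollary \ref{exponents}, the values $j=0,1,2,3$ are taken respectively
by a smooth sextic and by the classical sextics with six cusps on a conic,
with eight cusps and with nine cusps.

\begin{thebibliography}{99}

\bibitem{Artal}
E.~Artal Bartolo.
\newblock Sur les couples de Zariski.
\newblock {\em J. Algebraic Geom.}, 3:223--247, 1994.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven.
\newblock {\em Compact complex surfaces}.
\newblock Second edition, Springer, Berlin, 2004.

\bibitem{Degtyarev}
A.~Degtyarev.
\newblock Alexander polynomial of a curve of degree six.
\newblock {\em J. Knot Theory Ramifications}, 3:439--454, 1994.

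\bibitem{DegtyarevOka}
A.~Degtyarev.
\newblock Oka's conjecture on irreducible plane sextics.
\newblock {\em J. London Math. Soc.}, 78:329--351, 2008.

\bibitem{DEL}
J.-P. Demailly, L.~Ein and R.~Lazarsfeld.
\newblock A subadditivity property of multiplier ideals.
\newblock {\em Michigan Math. J.}, 48:137--156, 2000.

\bibitem{Esnault}
H.~Esnault.
\newblock Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere.
\newblock {\em Invent. Math.}, 68:477--496, 1982.

\bibitem{FL}
M.~Friedman and M.~Leyenson.
\newblock On ramified covers of the projective plane I: Segre's theory and
classification in small degrees, with an appendix by E.~Shustin.
\newblock arXiv:0903.3359.

\bibitem{vanKampen}
E.~R. van Kampen.
\newblock On the fundamental group of an algebraic curve.
\newblock {\em Amer. J. Math.}, 55:255--260, 1933.

\bibitem{Lazarsfeld}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry II}.
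\newblock Springer, Berlin, 2004.

\bibitem{LibgoberDuke}
A.~Libgober.
\newblock Alexander polynomial of plane algebraic curves and cyclic multiple
planes.
\newblock {\em Duke Math. J.}, 49:833--851, 1982.

\bibitem{LibgoberArcata}
A.~Libgober.
\newblock Alexander invariants of plane algebraic curves.
\newblock In {\em Singularities, Part 2 (Arcata, 1981)}, pages 135--143.
Amer. Math. Soc., Providence, 1983.

\bibitem{LV}
F.~Loeser and M.~Vaqui\'e.
\newblock Le polyn\^ome d'Alexander d'une courbe plane projective.
\newblock {\em Topology}, 29:163--173, 1990.

\bibitem{Oka}
M.~Oka.
\newblock Alexander polynomial of sextics.
\newblock {\em J. Knot Theory Ramifications}, 12:619--636, 2003.
Theorem numbers refer to the arXiv version.

\bibitem{Reduced}
M.~Oka.
\newblock Geometry of reduced sextics of torus type.
\newblock arXiv:math/0203034.

\bibitem{Oka-Pho}
M.~Oka and D.~T. Pho.
\newblock Classification of sextics of torus type.
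\newblock arXiv:math/0201035.

\bibitem{Pho}
D.~T. Pho.
\newblock Classification of singularities on torus curves of type $(2,3)$.
\newblock {\em Kodai Math. J.}, 24:259--284, 2001.

\bibitem{Shimada}
I.~Shimada.
\newblock Lattice Zariski $k$-ples of plane sextic curves and $Z$-splitting
curves for double plane sextics.
\newblock arXiv:0903.3308.

\bibitem{Tokunaga}
H.~Tokunaga.
\newblock $(2,3)$ torus sextics and the Albanese images of 6-fold cyclic
multiple planes.
\newblock {\em Kodai Math. J.}, 22:222--242, 1999.

\bibitem{Zariski}
O.~Zariski.
\newblock On the problem of existence of algebraic functions of two
variables possessing a given branch curve.
\newblock {\em Amer. J. Math.}, 51:305--328, 1929.

\bibitem{Zariski2}
O.~Zariski.
\newblock On the linear connection index of the algebraic surfaces
$z^n=f(x,y)$.
\newblock {\em Proc. Nat. Acad. Sci. USA}, 15:494--501, 1929.

\end{thebibliography}

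\end{document}
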